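\documentclass[oneside,reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hp}{H^1_{\Gamma_p}}
\newcommand{\Eh}{\mathcal{E}_h}

\begin{document}
\title[Pressure-robust unfitted methods for Darcy]{Quasi-optimal and pressure-robust unfitted finite element discretisations for the Darcy problem\\ with flux boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a mass-conservative, $H(\mathrm{div})$-conforming unfitted discretisation of the Darcy problem whose flux is a quasi-best approximation, with an error bound that does not involve the pressure. The result holds for flux, pressure and mixed boundary conditions on Lipschitz domains, for Raviart--Thomas and Brezzi--Douglas--Marini elements of every degree, and uniformly in the cut configuration. It requires no elliptic regularity and no large penalty parameter. The flux condition is imposed through averages over boundary patches, and the remaining defect is removed from the test functions by a divergence-free lifting. For flux spaces containing the polynomials of degree $k$, we obtain the order $h^{k+1}$, where the penalty formulation of Badia et al.\ has a bound of order $h^{k}$ that depends on the pressure. We also show that this formulation cannot achieve the new estimate. On an example with a curved boundary it converges with order exactly $h^{k+1/2}$, for every $k$, and it is not pressure-robust.
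\end{abstract}

\maketitle

\section{Introduction}

On body-fitted meshes, $H(\mathrm{div})$-conforming approximations of Darcy flow conserve mass and converge optimally, and their flux does not react to gradient forces. The last property is known as pressure robustness. Unfitted methods avoid the generation of such meshes, but two difficulties arise. Small cut cells have to be stabilised, for instance by a ghost penalty \cite{Bur10}, without perturbing the mass balance. In addition, the essential condition on the normal flux can no longer be built into the discrete space.

The first difficulty was resolved in \cite{FHNZ} for interface problems and in \cite{LBV} for pressure boundary conditions. Less is known about the second. A stabilised Lagrange multiplier method is shown to be optimal in \cite{FNZ}, for lowest-order elements on convex domains whose boundary is flat in each cut cell. For meshes whose boundary vertices lie on a curved boundary, penalty methods with boundary value correction are studied in \cite{HW,HLZ}; the flux bound in \cite{HLZ} for Raviart--Thomas elements of degree $k\ge1$ is $O(h^{k+1/2})$.

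The closest work is that of Badia, Boschman, Mart\'{\i}n, Nilsson, Ruiz-Baier and Zahedi \cite{B+}, who treat arbitrary degrees and cuts with a non-symmetric penalty method related to \cite{BP}. Let $k_u$ and $k_p$ be the degrees of the flux and pressure spaces. Assuming elliptic regularity and a large penalty parameter, they bound the error in the presence of flux boundary conditions by
\begin{equation}\label{eq:old}
h^{k_u}\|u\|_{H^{k_u+1}(\Omega)}+h^{k_p+1}\big(\|u\|_{H^{k_p+2}(\Omega)}+\|p\|_{H^{k_p+1}(\Omega)}\big).
\end{equation}
For the flux in $L^2(\Omega)$, this is one order below the best approximation, and it gives no convergence for the lowest-order Raviart--Thomas element. Their pressure-robust estimate is restricted to pure pressure boundary conditions.

In this work we keep the spaces, the stabilisation and the mass equation of \cite{B+}, and change the treatment of the flux condition. We prove that the resulting method is stable (Theorem~\ref{thm:stab}) and that its flux is quasi-optimal, with no pressure term and no regularity beyond $u\in H(\mathrm{div},\Omega)$ (Theorem~\ref{thm:main}). In particular,
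\begin{equation}\label{eq:new}
\|u-u_h\|_{L^2(\Omega)}\lesssim h^{s}\|u\|_{H^s(\Omega)},\qquad 1\le s\le k_u+1,
\end{equation}
for all types of boundary conditions, and the same holds for $0\le s<1$ with the additional term $h\|\dv u\|_{L^2(\Omega)}$. One variant of the method has no penalty term and another is symmetric. For pure pressure conditions both reduce to the scheme of \cite{B+}. Even then, \eqref{eq:new} improves the estimate given there, by one order for Brezzi--Douglas--Marini elements and by one derivative of $u$ for Raviart--Thomas elements. A change of method is necessary: Theorem~\ref{thm:lower} shows that \eqref{eq:new} and pressure robustness both fail for the penalty formulation.

The construction combines several known ideas. Modifying the test functions to obtain pressure robustness is due to Linke \cite{Lin}, and smoothing them to obtain quasi-optimality is developed in \cite{VZ}. Transferring the pressure along segments by means of Darcy's law underlies the method of Cockburn and Solano \cite{CS}; we use the regularised Poincar\'e operator of \cite{CM} for this purpose. Boundary multipliers on a scale of a few cells go back to \cite{GG}. The boundary terms are modelled on lifting formulations of discontinuous Galerkin methods \cite{ABCM} and on the penalty-free Nitsche method \cite{Bur12}. The main new ingredients are a lifting that makes one constraint per boundary patch sufficient for every polynomial degree, and a cut-independent inf-sup estimate for these constraints.

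\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:geom} contains the geometrical constructions and Section~\ref{sec:form} the method. Stability is proved in Section~\ref{sec:stab} and the error estimates in Section~\ref{sec:err}. Section~\ref{sec:lower} determines the rate of the penalty formulation on an example. Section~\ref{sec:impl} discusses stabilisation and assembly, and Section~\ref{sec:concl} concludes.

\section{Geometrical discretisation}\label{sec:geom}

Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$. Thus there are $\kappa\ge1$ and $r_0>0$ with the following property. For each $x\in\Gamma$ there are a unit vector $\nu_x$ and a $\kappa$-Lipschitz function $H_x$, the height above the local graph, such that
\[
H_x(x)=0,\qquad H_x(y+t\nu_x)=H_x(y)+t,\qquad \Omega\cap B(x,r_0)=\{H_x>0\}\cap B(x,r_0).
\]
Near $x$ we have $|H_x|/\kappa\le\dist(\cdot,\Gamma)\le|H_x|$. We split $\Gamma$ into a closed set $\Gamma_p$ and its complement $\Gamma_u$, either of which may be empty. We assume the usual density condition
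\begin{equation}\label{eq:dens}
|\Gamma_p\cap B(x,r)|\ge c\,r^{d-1},\qquad x\in\Gamma_p,\quad 0<r\le r_0 .
\end{equation}

We cover $\overline\Omega$ by a conforming, shape-regular and quasi-uniform mesh of closed simplices or parallelotopes of diameter at most $h$. The \emph{active} cells are those meeting $\Omega$. They form $\mathcal{T}_h$, and $\Omega_h$ is the interior of their union. Throughout, $h\le h_0$, with $h_0\le 1$ so small that the constructions below, all of size $O(h)$, take place inside the balls $B(x,r_0)$. Constants hidden in $\lesssim$ and $\simeq$ are independent of $h$, of the cut configuration and of the solution. We write $\|\cdot\|_S$ and $(\cdot,\cdot)_S$ for the norm and inner product of $L^2(S)$. The symbol $\omega(S)$ denotes the part of $\Omega_h$ within distance $Ch$ of $S$, where $C\lesssim1$ may change between occurrences.

A cell is \emph{deep} if it meets $D\doteq\{y\in\Omega:\dist(y,\Gamma)>h\}$. Deep cells lie in $\Omega$ and do not meet $\Gamma$. The other active cells are called \emph{layer} cells. A \emph{chain} is a sequence of $O(1)$ distinct active cells in which consecutive cells share a facet. It is \emph{open} if its last cell has a facet on $\partial\Omega_h$. We set $\rho\doteq(\kappa+2)h$.

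\begin{lemma}\label{lem:chains}
\textup{(a)} Two deep cells at distance $O(h)$ are joined by a chain of deep cells.

\textup{(b)} Every layer cell is the first cell of an open chain.

\textup{(c)} For each $x\in\Gamma$ there is an open chain in $\omega(x)$ that starts at a deep cell and meets $\Gamma$ only inside $B(x,\rho)$.
\end{lemma}
\begin{proof}
After an arbitrarily small perturbation, a polygonal path of length $O(h)$ passes between cells only through the relative interiors of facets. Erasing loops from the sequence of visited cells then gives a chain.

(a) Take points $y,y'\in D$ in the two cells, with $|y-y'|\le Rh$ and $R\lesssim1$. If $[y,y']\subset D$, we use this segment. Otherwise both points lie within $(R+1)h$ of some $x\in\Gamma$. Move them by $\kappa(R+1)h\,\nu_x$ and join the new points by a segment. The two vertical segments lie in $D$, because translation along $\nu_x$ maps $\{H_x>0\}$ into itself. On the third segment $H_x>\kappa h$, so it lies in $D$ as well.

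(b) A layer cell contains an interior point within $h$ of some $x\in\Gamma$. Move from it in the direction $-\nu_x$ until $\overline{\Omega}_h$ is left. This happens after a distance $O(h)$, since points with $H_x<-\kappa h$ belong to no active cell.

(c) Proceed as in (b), starting from $x+2\kappa h\nu_x\in D$. If a cell contains $x+t\nu_x$ and meets $\Gamma$, then $|t|\le\kappa h$, so the cell lies within $(\kappa+1)h$ of $x$. The margin $\rho-(\kappa+1)h$ accommodates the perturbation.
\end{proof}

Next, we define the boundary patches. Let $\{x_i\}\subset\Gamma$ be a maximal set of points with mutual distances at least $3\rho$. Put $B_i\doteq B(x_i,4\rho)$ and
\[
\vartheta_i(y)\doteq\Big(1-\frac{|y-x_i|-\min_j|y-x_j|}{\rho}\Big)_+\Big(4-\frac{|y-x_i|}{\rho}\Big)_+,\qquad
\theta_i\doteq\frac{\vartheta_i}{\max(1,\sum_j\vartheta_j)} .
\]
The dilated balls $CB_i$ have bounded overlap, $0\le\theta_i\le1$, $|\nabla\theta_i|\lesssim h^{-1}$, and
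\begin{equation}\label{eq:pu}
\theta_i=0\ \text{ outside }B_i,\qquad \sum_i\theta_i=1\ \text{ on }\Gamma,\qquad \theta_j=\delta_{ij}\ \text{ on }B(x_i,\rho).
\end{equation}
An index $i$ is \emph{free} if $B_i\cap\Gamma_p=\emptyset$, and \emph{anchored} otherwise. For anchored $i$, \eqref{eq:dens} gives $|\Gamma_p\cap2B_i|\gtrsim h^{d-1}$. We denote by $\Lambda_h$ the space of functions $\mu=\sum_i\mu_i\theta_i$ with $\mu_i=0$ for all anchored $i$.

\section{Problem formulation and preliminaries}\label{sec:form}

The Darcy problem is
\begin{equation}\label{eq:darcy}
\eta u+\nabla p=f,\quad \dv u=-g\quad\text{in }\Omega,\qquad u\cdot n=u_\Gamma\ \text{ on }\Gamma_u,\qquad p=p_D\ \text{ on }\Gamma_p .
\end{equation}
Here $\eta$ is a measurable, bounded, symmetric and uniformly positive definite tensor, $f\in L^2(\Omega)^d$, $g\in L^2(\Omega)$, and $p_D\in H^1(\Omega)$ is any extension of the pressure datum. Let $\Hp$ be the subspace of $H^1(\Omega)$ with zero trace on $\Gamma_p$. For $v\in H(\mathrm{div},\Omega)$ and $\phi\in H^1(\Omega)$, the normal trace is given by
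\[
\langle v\cdot n,\phi\rangle\doteq(v,\nabla\phi)_\Omega+(\dv v,\phi)_\Omega .
\]
The datum $u_\Gamma$ is a bounded functional on the traces of $\Hp$, and the flux condition means that $\langle u\cdot n,\phi\rangle=\langle u_\Gamma,\phi\rangle$ for all $\phi\in\Hp$. If $\Gamma_p=\emptyset$, we require $\langle u_\Gamma,1\rangle=-(g,1)_\Omega$, set $p_D=0$ and normalise $p$ to have zero mean. By the Lax--Milgram lemma, there is a unique solution $(u,p)\in H(\mathrm{div},\Omega)\times H^1(\Omega)$. We use the scaled norms
\[
\|v\|_{\mathrm{div},h}^2\doteq\|v\|_\Omega^2+h^2\|\dv v\|_\Omega^2,\qquad
\|\phi\|_{1,h}^2\doteq\|\nabla\phi\|_\Omega^2+h^{-2}\|\phi\|_\Omega^2,
\]
for which $|\langle v\cdot n,\phi\rangle|\le\|v\|_{\mathrm{div},h}\|\phi\|_{1,h}$.

\subsection{Discrete spaces}

Let $V_h\subset H(\mathrm{div},\Omega_h)$ and $Q_h=\dv V_h$ be a Raviart--Thomas or Brezzi--Douglas--Marini pair on $\mathcal{T}_h$, without boundary conditions. Let $k_u$ and $k_p$ be the largest degrees for which the local spaces contain $\mathbb{P}_{k_u}^d$ and $\mathbb{P}_{k_p}$. Then $k_u\le k_p+1$. We write $\Pi_0$ for the $L^2(\Omega_h)$-projection onto $Q_h$, and use three standard facts \cite[Chapter~2]{BBF}.

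First, the canonical interpolator $\Pi$ reproduces $\mathbb{P}_{k_u}^d$ cell by cell, and satisfies $\dv\Pi v=\Pi_0\dv v$ and $\|\Pi v\|_T\lesssim\|v\|_T+h\|\nabla v\|_T$. Second, if $r\in Q_h$ is supported in a cell $T$ and has zero mean, there is a \emph{bubble} $v\in V_h$ supported in $T$ with $\dv v=r$ and $\|v\|_T\lesssim h\|r\|_T$. Third, $V_h$ contains the lowest-order Raviart--Thomas basis functions. Summing those with unit flux along a chain $T_0,\dots,T_m$ gives a \emph{chain field} $t\in V_h$, supported in the chain, with
\begin{equation}\label{eq:chainfield}
\|t\|_{\Omega_h}\lesssim h^{1-d/2},\qquad \dv t=\frac{\mathbf 1_{T_0}}{|T_0|}-\frac{\mathbf 1_{T_m}}{|T_m|}.
\end{equation}
For an open chain we include the final facet on $\partial\Omega_h$, and then $\dv t=\mathbf 1_{T_0}/|T_0|$.

The stabilisation terms $s_h^{\dd}$ on $V_h$ and $s_h^0$ on $Q_h$ are symmetric positive semidefinite forms, with seminorms $|\cdot|_{\dd}$ and $|\cdot|_0$. Their parameters are included in the forms. The following assumption is verified for the usual ghost penalties in Section~\ref{sec:impl}.

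\begin{assumption}\label{as:stab}
For all $v\in V_h$ and $q\in Q_h$,
\begin{gather}
\|v\|_\Omega^2+|v|_{\dd}^2\simeq\|v\|_{\Omega_h}^2,\qquad \|q\|_\Omega^2+|q|_0^2\simeq\|q\|_{\Omega_h}^2,\label{eq:equiv}\\
|v|_{\dd}^2\lesssim\sum_{T\in\mathcal{T}_h}\min_{m\in\mathbb{P}_{k_u}^d}\|v-m\|_{\omega(T)}^2,\qquad
|q|_0^2\lesssim\sum_{T\in\mathcal{T}_h}\min_{m\in\mathbb{P}_{k_p}}\|q-m\|_{\omega(T)}^2.\label{eq:local}
\end{gather}
\end{assumption}

Set $(q,r)_h\doteq(q,r)_\Omega+s_h^0(q,r)$, with norm $\|\cdot\|_h$. As in \cite{B+}, the stabilised projection $\pi_h\phi\in Q_h$ of $\phi\in L^2(\Omega)$ is defined by $(\pi_h\phi,r)_h=(\phi,r)_\Omega$ for all $r\in Q_h$. It preserves constants and the integral over $\Omega$, and
\[
\osc(\phi)^2\doteq\|\phi-\pi_h\phi\|_\Omega^2+|\pi_h\phi|_0^2=\min_{r\in Q_h}\big(\|\phi-r\|_\Omega^2+|r|_0^2\big).
\]
A tilde denotes the Stein extension to $\mathbb{R}^d$, which is bounded on every $H^s(\Omega)$, $s\ge0$ \cite[Chapter~VI]{Ste}. Choose $r=\Pi_0\tilde\phi$ and apply \eqref{eq:local} and the Bramble--Hilbert lemma on balls of radius $O(h)$. By interpolation between integer orders,
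\begin{equation}\label{eq:osc}
\osc(\phi)\lesssim h^t\|\phi\|_{H^t(\Omega)}\quad(0\le t\le k_p+1),\qquad \osc(\phi)\lesssim h\|\nabla\phi\|_\Omega .
\end{equation}
The second bound follows from the first after subtracting the mean of $\phi$.

\subsection{Lifting of the normal trace}

Put $y_i\doteq x_i+10\kappa\rho\,\nu_{x_i}$. If $x\in\Omega\cap2B_i$ and $y\in B(y_i,h)$, then $y-x$ differs from $10\kappa\rho\,\nu_{x_i}$ by less than $9\rho$. Hence $H_{x_i}$ increases from $x$ to $y$, and $[x,y]\subset\Omega$. Fix $\varpi\in C_c^\infty(B(0,1))$ with unit integral and let $\varpi_i(y)\doteq h^{-d}\varpi((y-y_i)/h)$. For $w\in L^2(\Omega)^d$, extended by zero, define
\[
K_i^0w(x)\doteq\int\varpi_i(y)\int_0^1w\big(y+t(x-y)\big)\cdot(x-y)\,\dd t\,\dd y .
\]
This is the regularised Poincar\'e operator. For a fixed smooth weight it is a pseudodifferential operator of order $-1$ \cite[Section~3]{CM}, and so it maps compactly supported $L^2$ fields continuously into $H^1_{\mathrm{loc}}(\mathbb{R}^d)$. By translation and scaling,
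\begin{equation}\label{eq:CM}
\|\nabla K_i^0w\|_{3B_i}+h^{-1}\|K_i^0w\|_{3B_i}\lesssim\|w\|_{\Omega\cap CB_i}.
\end{equation}
The fundamental theorem of calculus and density give $K_i^0\nabla\phi=\phi-\int\varpi_i\phi$ on $\Omega\cap2B_i$, for all $\phi\in H^1(\Omega)$. For free $i$ we set $K_i\doteq K_i^0$. For anchored $i$, we obtain $K_iw$ from $K_i^0w$ by subtracting its mean over $\Gamma_p\cap2B_i$. By the scaled trace inequality and $|\Gamma_p\cap2B_i|\gtrsim h^{d-1}$, the operators $K_i$ also satisfy \eqref{eq:CM}.

A correction is needed where $\Gamma_u$ meets $\Gamma_p$. Fix a bounded linear operator $E$ on $H^1(\Omega)$, independent of $h$, such that $E\phi=\phi$ on $\Gamma_p$ and $E\phi=0$ for $\phi\in\Hp$. The orthogonal projection onto $(\Hp)^\perp$ is one such operator; explicit ones are mentioned in Section~\ref{sec:impl}. With $\chi\doteq(1-\dist(\cdot,\Gamma_p)/h)_+$, and $\chi=0$ if $\Gamma_p=\emptyset$, we define
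\begin{equation}\label{eq:KL}
K_hw\doteq(I-\chi E)\sum_i\theta_iK_iw,\qquad
(L_hv,w)_\Omega\doteq\langle v\cdot n,K_hw\rangle\quad\forall w\in L^2(\Omega)^d .
\end{equation}

\begin{lemma}[Lifting]\label{lem:lift}
The operator $K_h$ maps $L^2(\Omega)^d$ into $\Hp$, and $\|K_hw\|_{1,h}\lesssim\|w\|_\Omega$. Consequently, for $v\in H(\mathrm{div},\Omega)$ the field $L_hv\in L^2(\Omega)^d$ depends only on the normal trace of $v$ on $\Gamma_u$, and $\|L_hv\|_\Omega\lesssim\|v\|_{\mathrm{div},h}$. If $\langle v\cdot n,\mu\rangle=0$ for all $\mu\in\Lambda_h$, then
\begin{equation}\label{eq:ibp}
(v-L_hv,\nabla\phi)_\Omega=-(\dv v,\phi)_\Omega\qquad\forall\phi\in\Hp .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:CM} and bounded overlap, $\|\sum_i\theta_iK_iw\|_{1,h}\lesssim\|w\|_\Omega$. Since $\chi=1$ on $\Gamma_p$, the operator $I-\chi E$ maps into $\Hp$. To bound it, let $\psi\in H^1(\Omega)$ and let $i$ be anchored. On $\Omega\cap2B_i$, the function $\psi-K_i\nabla\psi$ equals the mean of $\psi$ over $\Gamma_p\cap2B_i$. Therefore
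\[
\|\psi\|_{\Omega\cap B_i}\lesssim h\|\nabla\psi\|_{\Omega\cap CB_i}+h^{1/2}\|\psi\|_{\Gamma_p\cap2B_i}.
\]
The anchored balls cover $\{\chi>0\}$. Taking $\psi=E\phi$ and using the trace inequality,
\[
\|\chi E\phi\|_{1,h}\lesssim\|\nabla E\phi\|_\Omega+h^{-1/2}\|\phi\|_{\Gamma_p}\lesssim\|\phi\|_{1,h}.
\]
This proves the bounds on $K_h$ and $L_h$.

Now let $\phi\in\Hp$. Then $\sum_i\theta_iK_i\nabla\phi=\sum_i\theta_i(\phi-\mu_i)$, where $\mu_i=\int\varpi_i\phi$ for free $i$ and $\mu_i=0$ for anchored $i$. This function belongs to $\Hp$, so $E$ annihilates it. Hence $K_h\nabla\phi=\phi-\mu$ on $\Gamma$, with $\mu\in\Lambda_h$. For $v$ as in the statement we get $(L_hv,\nabla\phi)_\Omega=\langle v\cdot n,\phi\rangle$, which is \eqref{eq:ibp}.
\end{proof}

Identity \eqref{eq:ibp} says that $v-L_hv$ has the same divergence as $v$ and zero normal trace on $\Gamma_u$. It is therefore an admissible test function for the continuous problem.

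\subsection{Discrete formulation}

The test and trial sets for the flux are
\begin{align*}
V_h^0&\doteq\{v\in V_h:\langle v\cdot n,\mu\rangle=0\ \ \forall\mu\in\Lambda_h\},\\
V_h^\Gamma&\doteq\{v\in V_h:\langle v\cdot n,\mu\rangle=\langle u_\Gamma,\mu\rangle\ \ \forall\mu\in\Lambda_h\}.
\end{align*}
We put $Q_h^*\doteq Q_h$ if $\Gamma_p\ne\emptyset$, and $Q_h^*\doteq\{q\in Q_h:(q,1)_\Omega=0\}$ otherwise. The field $L_\Gamma\doteq L_hu$ is determined by the data, since $(L_\Gamma,w)_\Omega=\langle u_\Gamma,K_hw\rangle$. Fix either
\[
\sigma=-1\ \text{ and any }\gamma\ge0,\qquad\text{or}\qquad\sigma=1\ \text{ and any }\gamma>1,
\]
and define
\begin{align*}
a(w,v)&\doteq(\eta w,v-L_hv)_\Omega+(\eta L_hw,\gamma L_hv-\sigma v)_\Omega,\\
a_h(w,v)&\doteq a(w,v)+s_h^{\dd}(w,v),\qquad b_h(v,q)\doteq-(\dv v,q)_h,\\
\ell_h(v)&\doteq(f-\nabla p_D,v-L_hv)_\Omega-(\dv v,p_D)_\Omega+(\eta L_\Gamma,\gamma L_hv-\sigma v)_\Omega .
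\end{align*}
The method reads: find $(u_h,p_h)\in V_h^\Gamma\times Q_h^*$ such that
\begin{equation}\label{eq:method}
a_h(u_h,v)+b_h(v,p_h)=\ell_h(v),\qquad b_h(u_h,q)=(g,q)_\Omega\qquad\forall(v,q)\in V_h^0\times Q_h^* .
\end{equation}
The form $b_h$ is that of \cite{FHNZ,B+}. For $\sigma=1$ the system is symmetric. If $\Gamma_u=\emptyset$, then $L_h=0$ and $\Lambda_h=\{0\}$, and \eqref{eq:method} is the scheme of \cite{B+}.

\begin{lemma}[Mass conservation and consistency]\label{lem:cons}
Any solution of \eqref{eq:method} satisfies $\dv u_h=-\pi_hg$ in $\Omega_h$. The exact solution satisfies
\begin{equation}\label{eq:cons}
a(u,v)+b_h(v,\pi_hp)=\ell_h(v)\qquad\forall v\in V_h^0 .
\end{equation}
\end{lemma}
\begin{proof}
If $\Gamma_p=\emptyset$, all indices are free and \eqref{eq:pu} gives $b_h(u_h,1)=-\langle u_\Gamma,1\rangle=(g,1)_\Omega$. So the mass equation holds for all $q\in Q_h$ in every case, which is the first claim. Next, write $\eta u=(f-\nabla p_D)-\nabla(p-p_D)$ and apply \eqref{eq:ibp} with $\phi=p-p_D$. This gives $a(u,v)-(\dv v,p)_\Omega=\ell_h(v)$. Finally, $(\dv v,p)_\Omega=(\dv v,\pi_hp)_h$.
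\end{proof}

In particular, $u_h$ is pointwise divergence-free when $g=0$, also under pure flux conditions.

\section{Stability analysis}\label{sec:stab}

We treat the divergence and the boundary constraints together. For $(q,\mu)\in Q_h\times\Lambda_h$, let
\[
\mathcal{B}(v;q,\mu)\doteq b_h(v,q)+\langle v\cdot n,\mu\rangle,\qquad
N(q,\mu)\doteq\sup_{v\in V_h\setminus\{0\}}\frac{\mathcal{B}(v;q,\mu)}{\|v\|_{\Omega_h}} .
\]
The key estimate states that $q$ and $\mu$ are close to a single function in $\Hp$ whose gradient is controlled by $N(q,\mu)$.

\begin{lemma}\label{lem:key}
For each $(q,\mu)\in Q_h\times\Lambda_h$ there are $\phi,\psi\in\Hp$ such that $\psi=\phi-\mu$ on $\Gamma$ and
\[
\|\nabla\phi\|_\Omega+\|\psi\|_{1,h}+h^{-1}\big(\|q-\phi\|_\Omega+|q|_0\big)\lesssim N(q,\mu).
\]
\end{lemma}
\begin{proof}
Write $N=N(q,\mu)$. Following \cite{LBV}, we move the pairing to $\Omega_h$ by defining $\hat q\in Q_h$ through $(\hat q,r)_{\Omega_h}=(q,r)_h$ for all $r\in Q_h$. Let $q_T$ be the mean of $\hat q$ on $T$. There is $\xi\in V_h$ with $\|\xi\|_{\Omega_h}=N$ and
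\begin{equation}\label{eq:xi}
(\xi,v)_{\Omega_h}=\langle v\cdot n,\mu\rangle-(\dv v,\hat q)_{\Omega_h}\qquad\forall v\in V_h .
\end{equation}

\emph{Step 1: local estimates.} The boundary term in \eqref{eq:xi} vanishes for fields supported in deep cells. Let $T,T'$ be deep cells at distance $O(h)$. Testing with a bubble, and with the chain field of Lemma~\ref{lem:chains}(a), we get
\begin{equation}\label{eq:loc1}
\|\hat q-q_T\|_T\lesssim h\|\xi\|_T,\qquad |q_T-q_{T'}|\lesssim h^{1-d/2}\|\xi\|_{\omega(T)} .
\end{equation}
For any index $i$, free or anchored, let $t_i$ be the field of the open chain given by Lemma~\ref{lem:chains}(c) at $x_i$, and let $T_i$ be its first cell. The support of $t_i$ meets $\Gamma$ only in $B(x_i,\rho)$, where $\mu=\mu_i$ by \eqref{eq:pu}. As $T_i\subset\Omega$, we have $\langle t_i\cdot n,\mu\rangle=\mu_i\int_\Omega\dv t_i=\mu_i$. Thus \eqref{eq:xi} and \eqref{eq:chainfield} yield
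\begin{equation}\label{eq:loc2}
|\mu_i-q_{T_i}|\lesssim h^{1-d/2}\|\xi\|_{\omega(x_i)} .
\end{equation}

\emph{Step 2: construction of $\phi$ and $\psi$.} For each vertex $z$ of $\mathcal{T}_h$ choose a deep cell $T_z$ at distance $O(h)$, which is possible by Lemma~\ref{lem:chains}(c). Let $\phi$ be the continuous piecewise (multi)linear function with $\phi(z)=0$ if $z$ belongs to an active cell meeting $\Gamma_p$, and $\phi(z)=q_{T_z}$ otherwise. Then $\phi\in\Hp$. For an active cell $T$ and a deep cell $T'$ at distance $O(h)$,
\begin{equation}\label{eq:loc3}
\|\phi-q_{T'}\|_{L^\infty(T)}\lesssim h^{1-d/2}\|\xi\|_{\omega(T)} .
\end{equation}
Indeed, it suffices to check the vertices. At those with $\phi(z)=q_{T_z}$ we use \eqref{eq:loc1}. Each of the others is within $O(h)$ of an anchored $x_i$, for which $\mu_i=0$, and we use \eqref{eq:loc1} and \eqref{eq:loc2}.

Set $\psi\doteq\sum_i\theta_i(\phi-\mu_i)$. Then $\psi=\phi-\mu$ on $\Gamma$, and $\psi\in\Hp$. By \eqref{eq:loc2} and \eqref{eq:loc3}, $|\phi-\mu_i|\lesssim h^{1-d/2}\|\xi\|_{\omega(x_i)}$ on $\Omega\cap B_i$. The inverse inequality, \eqref{eq:loc1}, \eqref{eq:loc3} and bounded overlap now give
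\begin{equation}\label{eq:step2}
\|\nabla\phi\|_\Omega^2+\|\psi\|_{1,h}^2+h^{-2}\sum_{T\text{ deep}}\|\hat q-\phi\|_T^2\lesssim N^2 .
\end{equation}

\emph{Step 3: the layer cells.} Let $\hat r\doteq\hat q-\Pi_0(\mathbf 1_\Omega\phi)$. By \eqref{eq:step2}, its $L^2$-norm over the deep cells is $O(hN)$. For $v\in V_h$, \eqref{eq:xi} and integration by parts on $\Omega$ give
\begin{equation}\label{eq:step3}
(\dv v,\hat r)_{\Omega_h}=-(\xi,v)_{\Omega_h}+(v,\nabla\phi)_\Omega-\langle v\cdot n,\psi\rangle\lesssim N\|v\|_{\Omega_h},
\end{equation}
where we used \eqref{eq:step2} and the inverse inequality $\|v\|_{\mathrm{div},h}\lesssim\|v\|_{\Omega_h}$.

For a layer cell $T$, multiply the chain field of Lemma~\ref{lem:chains}(b) by $\int_T\hat r$ and add a bubble. We obtain $v_T\in V_h$, supported in $\omega(T)$, with $\dv v_T=\mathbf 1_T\hat r$ and $\|v_T\|_{\Omega_h}\lesssim h\|\hat r\|_T$. Taking $v=\sum_Tv_T$ in \eqref{eq:step3} bounds the norm of $\hat r$ over the layer cells by $O(hN)$. Hence $\|\hat r\|_{\Omega_h}\lesssim hN$.

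Since $(\hat r,r)_{\Omega_h}=(q-\pi_h\phi,r)_h$ for all $r\in Q_h$, \eqref{eq:equiv} implies $\|q-\pi_h\phi\|_h\lesssim hN$. Together with $\osc(\phi)\lesssim h\|\nabla\phi\|_\Omega$, this proves the lemma.
\end{proof}

We use Lemma~\ref{lem:key} through finite-dimensional duality. If a linear functional $G$ on $Q_h\times\Lambda_h$ satisfies $|G|\le C_GN$, then
\begin{equation}\label{eq:dual}
\text{there is }z\in V_h\text{ with }\ \mathcal{B}(z;\cdot,\cdot)=G\ \text{ and }\ \|z\|_{\Omega_h}\le C_G .
\end{equation}
The first consequence is that the constraints can be enforced at no cost in accuracy. For a body-fitted result of this kind, see \cite{EGSV}.

\begin{lemma}[Constrained approximation]\label{lem:fortin}
For every $w\in V_h$ there is $w^*\in V_h^\Gamma$ with $\dv w^*=-\pi_hg$ and
\[
\|w^*-w\|_{\Omega_h}\lesssim\|u-w\|_{\mathrm{div},h}+h|\dv w|_0 .
\]
\end{lemma}
\begin{proof}
Let $e=u-w$. The two constraints on $w^*=w+z$ are equivalent to $\mathcal{B}(z;\cdot,\cdot)=G$, with
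\[
G(q,\mu)\doteq-(\dv e,q)_\Omega+s_h^0(\dv w,q)+\langle e\cdot n,\mu\rangle .
\]
With $\phi,\psi$ from Lemma~\ref{lem:key} we have $\mu=\phi-\psi$ on $\Gamma$, so
\[
G(q,\mu)=(e,\nabla\phi)_\Omega+(\dv e,\phi-q)_\Omega-\langle e\cdot n,\psi\rangle+s_h^0(\dv w,q).
\]
Hence $|G|\lesssim(\|e\|_{\mathrm{div},h}+h|\dv w|_0)N$, and \eqref{eq:dual} applies.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
Under Assumption~\ref{as:stab}, for all $(w,r)\in V_h^0\times Q_h^*$,
\[
\|w\|_{H(\mathrm{div},\Omega_h)}+\|r\|_{\Omega_h}\lesssim\sup_{0\ne(v,q)\in V_h^0\times Q_h^*}\frac{a_h(w,v)+b_h(v,r)+b_h(w,q)}{\|v\|_{H(\mathrm{div},\Omega_h)}+\|q\|_{\Omega_h}} .
\]
Problem \eqref{eq:method} has a unique solution.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lift}, $|a(w,v)|\lesssim\|w\|_{\mathrm{div},h}\|v\|_{\mathrm{div},h}$. Moreover,
\[
a(v,v)=(\eta v,v)_\Omega-(1+\sigma)(\eta v,L_hv)_\Omega+\gamma(\eta L_hv,L_hv)_\Omega\ge c_\sigma(\eta v,v)_\Omega,
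\]
with $c_{-1}=1$ and $c_1=1-1/\gamma$. By \eqref{eq:equiv},
\begin{equation}\label{eq:coer}
a_h(v,v)\gtrsim\|v\|_{\Omega_h}^2\qquad\forall v\in V_h .
\end{equation}
If $v\in V_h^0$ and $b_h(v,\cdot)$ vanishes on $Q_h^*$, then $\dv v=0$, as in Lemma~\ref{lem:cons}. So $a_h$ is coercive on this kernel in the $H(\mathrm{div},\Omega_h)$-norm.

Next, fix $r\in Q_h^*$ and let $G(q,\mu)\doteq(r,q)_h$. Let $\phi$ be given by Lemma~\ref{lem:key}. Set $c=0$ if $\Gamma_p\ne\emptyset$, and let $c$ be the mean of $\phi$ over $\Omega$ otherwise. In both cases $G(q,\mu)=(r,q-c)_h$, and the Poincar\'e inequality on $\Omega$ gives
\[
\|q-c\|_h\le\|\phi-c\|_\Omega+\|q-\phi\|_\Omega+|q|_0\lesssim N(q,\mu).
\]
By \eqref{eq:dual}, there is $z\in V_h^0$ with $\dv z=-r$ and $\|z\|_{\Omega_h}\lesssim\|r\|_h$. Consequently,
\begin{equation}\label{eq:infsup}
\|r\|_{\Omega_h}\lesssim\sup_{0\ne v\in V_h^0}\frac{b_h(v,r)}{\|v\|_{H(\mathrm{div},\Omega_h)}}\qquad\forall r\in Q_h^* .
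\end{equation}
Brezzi's theorem \cite[Chapter~4]{BBF} yields the stated inequality. Since $V_h^\Gamma\neq\emptyset$ by Lemma~\ref{lem:fortin}, problem \eqref{eq:method} is uniquely solvable.
\end{proof}

\section{A priori error analysis}\label{sec:err}

For $w\in V_h$, we measure the flux error by
\[
\Eh(u;w)\doteq\|u-w\|_{\mathrm{div},h}+|w|_{\dd}+h|\dv w|_0 .
\]

\begin{theorem}[Pressure-robust quasi-optimality]\label{thm:main}
Let $\Omega$ and $\Gamma_p$ be as in Section~\ref{sec:geom}, and let Assumption~\ref{as:stab} hold. For all data admitted in \eqref{eq:darcy}, the solution of \eqref{eq:method} satisfies
\begin{equation}\label{eq:main}
\Eh(u;u_h)+\|\pi_hp-p_h\|_{\Omega_h}\lesssim\inf_{w\in V_h}\Eh(u;w).
\end{equation}
Moreover, $u_h$ depends on the data only through $u$. In particular, it is unchanged when $(f,p_D)$ is replaced by $(f+\nabla\phi,p_D+\phi)$, for any $\phi\in H^1(\Omega)$.
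\end{theorem}
\begin{proof}
Subtracting \eqref{eq:cons} from \eqref{eq:method} gives
\begin{equation}\label{eq:erreq}
a_h(u_h,v)+b_h(v,p_h-\pi_hp)=a(u,v)\qquad\forall v\in V_h^0,
\end{equation}
where $p_h-\pi_hp\in Q_h^*$. This equation, the mass equation and the definition of $V_h^\Gamma$ involve only $u$. By Theorem~\ref{thm:stab} they determine $u_h$, which proves the last two claims.

Let $w\in V_h$ and take $w^*$ from Lemma~\ref{lem:fortin}. By \eqref{eq:equiv} and the inverse inequality, $\Eh(u;w^*)\lesssim\Eh(u;w)$. The difference $e_h\doteq u_h-w^*$ belongs to $V_h^0$ and is divergence-free. Therefore \eqref{eq:coer} and \eqref{eq:erreq} imply
\[
\|e_h\|_{\Omega_h}^2\lesssim a_h(e_h,e_h)=a(u-w^*,e_h)-s_h^{\dd}(w^*,e_h)\lesssim\Eh(u;w^*)\|e_h\|_{\Omega_h}.
\]
Hence $\Eh(u;u_h)\lesssim\Eh(u;w)$. For the pressure, \eqref{eq:erreq} gives
\[
b_h(v,p_h-\pi_hp)=a(u-u_h,v)-s_h^{\dd}(u_h,v)\lesssim\Eh(u;u_h)\|v\|_{\Omega_h}\qquad\forall v\in V_h^0,
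\]
and we conclude by \eqref{eq:infsup}.
\end{proof}

\begin{corollary}[Error estimates]\label{cor:rates}
Let $0\le s\le k_u+1$ and $0\le t\le k_p+1$ be real. Whenever the norms on the right are finite,
\begin{align*}
\|u-u_h\|_\Omega\le\Eh(u;u_h)&\lesssim h^s\|u\|_{H^s(\Omega)}+h\|g\|_\Omega\,\mathbf 1_{\{s<1\}},\\
\|\dv(u-u_h)\|_\Omega&\lesssim h^t\|g\|_{H^t(\Omega)},\\
\|\tilde p-p_h\|_{\Omega_h}&\lesssim h^t\|p\|_{H^t(\Omega)}+\Eh(u;u_h).
\end{align*}
For $s\ge1$ we also have $\|\tilde u-u_h\|_{\Omega_h}+h^{1/2}\|(u-u_h)\cdot n\|_\Gamma\lesssim h^s\|u\|_{H^s(\Omega)}$.
\end{corollary}
\begin{proof}
Let $s\ge1$ and $w=\Pi\tilde u$. For $m\in\mathbb{P}_{k_u}^d$ we have $\Pi m=m$ and $\dv m\in\mathbb{P}_{k_p}$. On each active cell $T$,
\[
\|w-m\|_T+h\|\dv(w-m)\|_T\lesssim\|\tilde u-m\|_T+h\|\nabla(\tilde u-m)\|_T .
\]
By \eqref{eq:local} and the Bramble--Hilbert lemma on balls of radius $O(h)$, it follows that $\Eh(u;w)\lesssim h^s\|u\|_{H^s(\Omega)}$ for integer $s$. Interpolation gives the other values $s\geq1$.

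For $s<1$, let $u^h$ be a mollification of $\tilde u$ at scale $h$, so that
\[
\|\tilde u-u^h\|_{\mathbb{R}^d}+h\|u^h\|_{H^1(\mathbb{R}^d)}\lesssim h^s\|u\|_{H^s(\Omega)} .
\]
The previous argument gives $\Eh(u^h;\Pi u^h)\lesssim h\|u^h\|_{H^1(\mathbb{R}^d)}$, and therefore
\[
\Eh(u;\Pi u^h)\le\Eh(u^h;\Pi u^h)+\|u-u^h\|_{\mathrm{div},h}\lesssim h^s\|u\|_{H^s(\Omega)}+h\|g\|_\Omega .
\]
Theorem~\ref{thm:main} now yields the first estimate. The second follows from $\dv(u-u_h)=\pi_hg-g$ and \eqref{eq:osc}. The third follows from \eqref{eq:main} and the bound $\|\Pi_0\tilde p-\pi_hp\|_{\Omega_h}\lesssim h^t\|p\|_{H^t(\Omega)}$, a consequence of \eqref{eq:equiv}, \eqref{eq:local} and \eqref{eq:osc}.

Finally, \eqref{eq:equiv} gives $\|\Pi\tilde u-u_h\|_{\Omega_h}\lesssim\Eh(u;\Pi\tilde u)+\Eh(u;u_h)$. The last claim then follows from the interpolation estimates and the trace and inverse inequalities on cells.
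\end{proof}

The case $s<1$ is the relevant one when $\Gamma_u$ and $\Gamma_p$ meet, as the flux is then generally not in $H^1(\Omega)^d$. If elliptic regularity is available, the symmetric variant also has the superconvergence property of fitted methods \cite{DR}. For unfitted methods with pure pressure conditions, see \cite{LBV}.

\begin{theorem}[Superconvergence]
Let $\sigma=1$. Suppose that, for $f=0$ and homogeneous boundary data, the solution of \eqref{eq:darcy} satisfies $\|u\|_{H^1(\Omega)}+\|p\|_{H^2(\Omega)}\lesssim\|g\|_\Omega$. Then, for general data,
\[
\|\pi_hp-p_h\|_\Omega\lesssim h\,\Eh(u;u_h)+h^{\min(2,k_p+1)}\osc(g).
\]
\end{theorem}
\begin{proof}
Let $e=u-u_h$ and $r=\pi_hp-p_h$. Let $(z,\lambda)$ solve \eqref{eq:darcy} with $g$ replaced by $r$ and all other data zero, and let $z_h\in V_h^0$ be the corresponding discrete flux. By \eqref{eq:erreq},
\[
\|r\|_\Omega^2=b_h(z_h,r)=a(e,z-z_h)+s_h^{\dd}(u_h,z_h)-a(e,z).
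\]
The first two terms on the right are bounded by $\Eh(u;u_h)\Eh(z;z_h)\lesssim h\,\Eh(u;u_h)\|r\|_\Omega$. Since $L_hz=0$ and $\eta z=-\nabla\lambda$, applying \eqref{eq:ibp} to $e$ gives
\[
a(e,z)=-(e-L_he,\nabla\lambda)_\Omega=(\pi_hg-g,\lambda)_\Omega=(\pi_hg-g,\lambda-\pi_h\lambda)_\Omega-s_h^0(\pi_hg,\pi_h\lambda).
\]
Hence $|a(e,z)|\le\osc(g)\osc(\lambda)$, and \eqref{eq:osc} completes the proof.
\end{proof}

\section{Sharp rate of the penalty formulation}\label{sec:lower}

For $\eta=1$, $p_D=0$ and $\Gamma_p\ne\emptyset$, the scheme of \cite{B+} seeks $(u_h,p_h)\in V_h\times Q_h$ with $\dv u_h=-\pi_hg$ and
\begin{equation}\label{eq:penalty}
\begin{aligned}
(u_h,v)_\Omega+s_h^{\dd}(u_h,v)&+\gamma h^{-1}(u_h\cdot n-u_\Gamma,v\cdot n)_{\Gamma_u}\\
&+b_h(v,p_h)+(v\cdot n,p_h)_{\Gamma_u}=(f,v)_\Omega\qquad\forall v\in V_h .
\end{aligned}
\end{equation}
In this section $\gamma>0$ is the penalty parameter of \eqref{eq:penalty}, and all constants are independent of it.

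Let $\Omega$ be the square $(-2,2)^2$ minus the closed unit disc. Let $\Gamma_u$ be the circle and $\Gamma_p$ the boundary of the square. The active mesh is a triangulation of the square minus a polygon inscribed in the circle, whose sides are edges of the mesh. Each side is the base of one active triangle, which we call \emph{cut}. We require distinct cut triangles to have distinct apexes, which can be arranged by splitting them once at their barycentres. For small $h$, a cut triangle $T$ contains the arc $\Gamma_T$ over its base, and its part outside $\Omega$ has area $O(h^3)$. There are thus no small cuts, and $\|\cdot\|_\Omega\simeq\|\cdot\|_{\Omega_h}$ on $V_h$ and $Q_h$.

We use Raviart--Thomas elements of degree $k=k_u\ge0$ or Brezzi--Douglas--Marini elements of degree $k=k_u\ge1$, with any stabilisation satisfying Assumption~\ref{as:stab}. The exact solution is
\[
u=(0,x_1^{k+1}),\qquad p=0,\qquad\text{so that}\qquad f=u,\quad g=0 .
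\]

\begin{theorem}\label{thm:lower}
There are $c,C,\gamma_0>0$ such that the following holds for all sufficiently small $h$.

\textup{(i)} For every $\gamma>0$, any solution of \eqref{eq:penalty} satisfies
\[
\|u-u_h\|_\Omega\ge c\,\frac{\gamma}{1+\gamma}\,h^{k+1/2}-Ch^{k+1}.
\]

\textup{(ii)} For $\gamma\ge\gamma_0$ the solution exists and is unique, and $\|u-u_h\|_\Omega\le C\gamma^{1/2}h^{k+1/2}$.

\textup{(iii)} There is a gradient load $f=\nabla\phi$, $\phi\in\Hp$, such that, with all other data zero, the exact flux vanishes but no solution of \eqref{eq:penalty} has $u_h=0$.
\end{theorem}
\begin{proof}
Let $e=u_h-\Pi u$ and $\varepsilon=u-\Pi u$. Then $\dv e=0$, $|\varepsilon|\lesssim h^{k+1}$ pointwise, and for all $v\in V_h$,
\begin{equation}\label{eq:pe}
(e,v)_\Omega+s_h^{\dd}(e,v)+\gamma h^{-1}((e-\varepsilon)\cdot n,v\cdot n)_{\Gamma_u}+b_h(v,p_h)+(v\cdot n,p_h)_{\Gamma_u}=F(v),
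\end{equation}
where $F(v)=(\varepsilon,v)_\Omega-s_h^{\dd}(\Pi u,v)$ satisfies $|F(v)|\lesssim h^{k+1}\|v\|_{\Omega_h}$. Put $X=\|e\|_{\Omega_h}$ and $Y=h^{-1/2}\|e\cdot n\|_{\Gamma_u}$.

Let $T$ be a cut triangle and $n_T$ the outward normal on its base. For $x\in\Gamma_T$, let $x'$ be its projection onto the base. Since $|x-x'|\lesssim h^2$ and $|n-n_T|\lesssim h$, every polynomial field $z$ of degree at most $k+1$ satisfies
\begin{equation}\label{eq:arc}
z(x)\cdot n(x)=z(x')\cdot n_T+O\big(h\|z\|_{L^\infty(T)}\big).
\end{equation}

\emph{Step 1: the pressure.} We use a test function similar to one in \cite{HW}. Define $r\in Q_h$ by $(r,q)_\Omega=(p_h,q)_{\Omega_h}$ for all $q\in Q_h$. There is $w\in H^1(\Omega)^2$ with $w=0$ on $\Gamma_u$, $\dv w=-r$ and $\|w\|_{H^1(\Omega)}\lesssim\|p_h\|_{\Omega_h}$. To obtain it, remove the mean of $r$ with a fixed field that vanishes near $\Gamma_u$, and apply Bogovski\u{\i}'s theorem \cite[Theorem~III.3.1]{Gal}.

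Extend $w$ by zero to the disc and set $v^p=\Pi w$. Then $\dv v^p=-p_h$ and $\|v^p\|_{\Omega_h}\lesssim\|p_h\|_{\Omega_h}$. As $w$ vanishes on the base of each cut triangle $T$, we have $v^p\cdot n_T=0$ there, and $\|v^p\|_T\lesssim h\|\nabla w\|_T$. Hence \eqref{eq:arc} gives
\begin{equation}\label{eq:vp}
\|v^p\cdot n\|_{\Gamma_u}\lesssim h^{3/2}\|p_h\|_{\Omega_h}.
\end{equation}
We test \eqref{eq:pe} with $v^p$ and use $b_h(v^p,p_h)=\|p_h\|_h^2$ and $\|p_h\|_{\Gamma_u}\lesssim h^{-1/2}\|p_h\|_{\Omega_h}$. The term $(v^p\cdot n,p_h)_{\Gamma_u}$ is absorbed for small $h$, and we obtain
\begin{equation}\label{eq:ph}
\|p_h\|_{\Omega_h}\lesssim X+h^{k+1}+\gamma hY+\gamma h^{k+3/2}\lesssim(1+\gamma)(X+h^{k+1}).
\end{equation}
The last inequality uses the discrete trace inequality $hY\lesssim X$.

\emph{Step 2: the upper bound.} Let $\gamma\ge1$. Testing \eqref{eq:pe} with $e$ and using the first inequality in \eqref{eq:ph},
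\[
X^2+\gamma Y^2\lesssim XY+\gamma hY^2+h^{k+1}X+\gamma h^{k+1/2}Y .
\]
For large $\gamma$ and small $h$ the first two terms are absorbed, and $X^2\lesssim\gamma h^{2k+1}$. With zero data, the same argument gives $u_h=0$ and $p_h=0$. This proves (ii).

\emph{Step 3: a divergence-free test function.} On a cut triangle $T$, choose orthonormal coordinates $(x,y)$ in which the base is $[-\delta,\delta]\times\{0\}$ and $y\ge0$ on $T$. Here $\delta\simeq h$. Let $P$ be the Legendre polynomial of degree $k+1$. Let $\psi_T$ be the continuous piecewise polynomial of degree $k+1$ that equals $yP'(x/\delta)$ on $T$ and vanishes at all Lagrange nodes outside $T$. It vanishes on the other cut triangles, since these share with $T$ at most an endpoint of the base. The field $v_T=\operatorname{curl}\psi_T\in V_h$ is divergence-free, with $\|v_T\|_{\Omega_h}\lesssim h$.

The arc $\Gamma_T$ is the graph of $\zeta(x)=\sqrt{1-x^2}-\sqrt{1-\delta^2}$. We have $\zeta=(\delta^2-x^2)/2+O(h^4)$ and $\zeta'=-x+O(h^3)$. With $x=\delta t$ and $c_k=(k+1)(k+2)/2$, Legendre's equation $((1-t^2)P')'=-2c_kP$ shows that on $\Gamma_T$
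\[
v_T\cdot n\,\dd s=\pm\frac{\dd}{\dd x}\big[\zeta(x)P'(x/\delta)\big]\dd x=\mp\big(c_k\delta P(t)+O(h^3)\big)\,\delta\,\dd t .
\]
In particular, $\|v_T\cdot n\|_{\Gamma_T}\simeq h^{3/2}$. Combining this with \eqref{eq:arc}, for $z$ as there,
\begin{equation}\label{eq:leg}
(z\cdot n,v_T\cdot n)_{\Gamma_u}=\mp c_k\delta^2\int_{-1}^1z(\delta t,0)\cdot n_T\,P(t)\,\dd t+O\big(h^3\|z\|_{L^\infty(T)}\big).
\end{equation}
For $z\in V_h$ the integral vanishes, because $z\cdot n_T$ has degree at most $k$ on the base. For $z=\varepsilon$, the coefficient of $t^{k+1}$ in $z\cdot n_T$ has modulus $\delta^{k+1}|\tau_1|^{k+2}$, where $\tau_1$ is the first Cartesian component of the unit tangent to the base. The number of cut triangles with $|\tau_1|\ge1/2$ is comparable to $h^{-1}$.

Let $v=\sum_T\pm v_T$, with signs chosen so that each term contributes non-negatively to $(\varepsilon\cdot n,v\cdot n)_{\Gamma_u}$. For small $h$, \eqref{eq:leg} and the inverse inequality give
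\[
(\varepsilon\cdot n,v\cdot n)_{\Gamma_u}\gtrsim h^{k+2},\qquad |(e\cdot n,v\cdot n)_{\Gamma_u}|\lesssim h^2\sum_{T\text{ cut}}\|e\|_T\lesssim h^{3/2}X .
\]
Moreover, $\|v\|_{\Omega_h}\lesssim h^{1/2}$ and $\|v\cdot n\|_{\Gamma_u}\simeq h$.

\emph{Step 4: the lower bound.} Testing \eqref{eq:pe} with $v$ and using \eqref{eq:ph},
\[
\gamma h^{k+1}\lesssim h^{1/2}\big(X+h^{k+1}+\gamma X+\|p_h\|_{\Omega_h}\big)\lesssim(1+\gamma)h^{1/2}(X+h^{k+1}).
\]
Since $X\lesssim\|e\|_\Omega\lesssim\|u-u_h\|_\Omega+h^{k+1}$, this proves (i).

\emph{Step 5: gradient loads.} With $v$ as above, choose $\phi\in\Hp$ such that $\|\phi-v\cdot n\|_{\Gamma_u}\le\frac12\|v\cdot n\|_{\Gamma_u}$. By adding functions compactly supported in the interiors of the sets $T\cap\Omega$, we can make $\phi$ orthogonal to $Q_h$ in $L^2(\Omega)$. If $f=\nabla\phi$ and $u_h=0$, then \eqref{eq:penalty} becomes
\[
b_h(z,p_h)+(z\cdot n,p_h)_{\Gamma_u}=(z\cdot n,\phi)_{\Gamma_u}\qquad\forall z\in V_h .
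\]
Taking $z=v^p$, constructed for this $p_h$, and using \eqref{eq:vp}, we find $\|p_h\|_{\Omega_h}\lesssim h^{3/2}\|\phi\|_{\Gamma_u}$. Taking $z=v$ then gives
\[
\tfrac12\|v\cdot n\|_{\Gamma_u}^2\le(v\cdot n,\phi)_{\Gamma_u}=(v\cdot n,p_h)_{\Gamma_u}\lesssim h\|v\cdot n\|_{\Gamma_u}^2 ,
\]
which is impossible for small $h$. This proves (iii).
\end{proof}

\begin{remark}
We have not used the inf-sup result \cite[Theorem~4.1]{B+}. Its proof chooses $\gamma$ in terms of a constant measured in a norm that itself contains $\gamma$, and we make no claim about the stability of \eqref{eq:penalty} for general cuts. The loss in (i) is caused by the curvature of $\Gamma_u$, which lets the penalty act on the tangential part of the flux. It was not observed in the experiments of \cite{B+}.
\end{remark}

\section{Stabilisation and assembly}\label{sec:impl}

We consider the bulk ghost penalties of \cite[Section~7]{B+}, and the face-based ones with jumps of derivatives up to the highest degree occurring in the local space, as in \cite{FNZ}. The aggregates or facet sets are chosen as in those papers.

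\begin{lemma}
These stabilisation terms satisfy Assumption~\ref{as:stab}.
\end{lemma}
\begin{proof}
The equivalences \eqref{eq:equiv} are proved in \cite[Section~7]{B+} and \cite[Section~3]{FNZ}. Each of the forms is a sum of terms attached to an aggregate or to a pair of adjacent cells. Each term is bounded by the squared $L^2$-norm of its argument on that set. It is also unchanged when a polynomial of degree $k_u$ (for $s_h^{\dd}$) or $k_p$ (for $s_h^0$) is subtracted from the argument. This gives \eqref{eq:local}.
\end{proof}

The constraints in $V_h^\Gamma$ require one scalar multiplier per free index, whatever the polynomial degree. For $\sigma=-1$ and $\gamma=0$, the lifting never has to be formed. By \eqref{eq:KL}, all additional terms are boundary integrals:
\begin{align*}
a(w,v)&=(\eta w,v)_\Omega-\langle v\cdot n,K_h(\eta w)\rangle+\langle w\cdot n,K_h(\eta v)\rangle,\\
\ell_h(v)&=(f,v)_\Omega-\langle v\cdot n,p_D+K_h(f-\nabla p_D)\rangle+\langle u_\Gamma,K_h(\eta v)\rangle .
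\end{align*}
The operators $K_i$ only couple unknowns at distance $O(h)$. The operator $E$ enters only within distance $h$ of the junction of $\Gamma_u$ and $\Gamma_p$, and not at all if the two parts are separated or one is empty. It can be built by reflection when $\Gamma_p$ is a Lipschitz subdomain of $\Gamma$, and from a Whitney-type extension under \eqref{eq:dens} alone \cite{JW}.

\section{Conclusions}\label{sec:concl}

Flux boundary conditions on unfitted meshes are compatible with pointwise mass conservation, quasi-optimality and exact pressure robustness, for every polynomial degree and on Lipschitz domains. The penalty formulation attains neither of the last two properties in general, and its order can be exactly $k_u+1/2$. The price of the new method is a wider stencil near $\Gamma_u$ and the evaluation of the averaged line integrals $K_i$. The analysis assumes quasi-uniform meshes and exact integration. We have not optimised the patch sizes, studied quadrature errors or carried out numerical experiments.

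\begin{thebibliography}{99}
\bibitem{ABCM} D. N. Arnold, F. Brezzi, B. Cockburn and L. D. Marini. Unified analysis of discontinuous Galerkin methods for elliptic problems. \emph{SIAM J. Numer. Anal.} 39 (2002), 1749--1779.
\bibitem{B+} S. Badia, A. Boschman, A. F. Mart\'{\i}n, E. Nilsson, R. Ruiz-Baier and S. Zahedi. Divergence-free unfitted finite element discretisations for the Darcy problem. arXiv:2603.26212 (2026).
\bibitem{BBF} D. Boffi, F. Brezzi and M. Fortin. \emph{Mixed Finite Element Methods and Applications}. Springer, 2013.
\bibitem{Bur10} E. Burman. Ghost penalty. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1217--1220.
\bibitem{Bur12} E. Burman. A penalty-free nonsymmetric Nitsche-type method for the weak imposition of boundary conditions. \emph{SIAM J. Numer. Anal.} 50 (2012), 1959--1981.
\bibitem{BP} E. Burman and R. Puppi. Two mixed finite element formulations for the weak imposition of the Neumann boundary conditions for the Darcy flow. \emph{J. Numer. Math.} 30 (2022), 141--162.
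\bibitem{CS} B. Cockburn and M. Solano. Solving Dirichlet boundary-value problems on curved domains by extensions from subdomains. \emph{SIAM J. Sci. Comput.} 34 (2012), A497--A519.
\bibitem{CM} M. Costabel and A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265 (2010), 297--320.
\bibitem{DR} J. Douglas and J. E. Roberts. Global estimates for mixed methods for second order elliptic equations. \emph{Math. Comp.} 44 (1985), 39--52.
\bibitem{EGSV} A. Ern, T. Gudi, I. Smears and M. Vohral\'{\i}k. Equivalence of local- and global-best approximations, a simple stable local commuting projector, and optimal $hp$ approximation estimates in $H(\mathrm{div})$. \emph{IMA J. Numer. Anal.} 42 (2022), 1023--1049.
\bibitem{FHNZ} T. Frachon, P. Hansbo, E. Nilsson and S. Zahedi. A divergence preserving cut finite element method for Darcy flow. \emph{SIAM J. Sci. Comput.} 46 (2024).
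\bibitem{FNZ} T. Frachon, E. Nilsson and S. Zahedi. Stabilized Lagrange multipliers for Dirichlet boundary conditions in divergence preserving unfitted methods. arXiv:2408.10089.
\bibitem{Gal} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. 2nd ed., Springer, 2011.
\bibitem{GG} V. Girault and R. Glowinski. Error analysis of a fictitious domain method applied to a Dirichlet problem. \emph{Japan J. Indust. Appl. Math.} 12 (1995), 487--514.
\bibitem{HLZ} Y. Hou, Y. Liu and T. Zhao. High-order primal mixed finite element method for boundary-value correction on curved domain. arXiv:2410.00687.
\bibitem{HW} Y. Hou and Y. Wang. An arbitrary order mixed finite element method with boundary value correction for the Darcy flow on curved domains. arXiv:2412.19411.
\bibitem{JW} A. Jonsson and H. Wallin. \emph{Function Spaces on Subsets of $\mathbb{R}^n$}. Harwood, 1984.
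\bibitem{LBV} C. Lehrenfeld, T. van Beeck and I. Voulis. Analysis of divergence-preserving unfitted finite element methods for the mixed Poisson problem. arXiv:2306.12722.
\bibitem{Lin} A. Linke. On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime. \emph{Comput. Methods Appl. Mech. Engrg.} 268 (2014), 782--800.
\bibitem{Ste} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{VZ} A. Veeser and P. Zanotti. Quasi-optimal nonconforming methods for symmetric elliptic problems. I---Abstract theory. \emph{SIAM J. Numer. Anal.} 56 (2018), 1621--1642.
\end{thebibliography}

\end{document}
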